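\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\SMM}{\mathsf{SMM}}
\newcommand{\RatM}{\mathsf{RatM}}
\newcommand{\Quad}{\mathsf{Q}}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\step}{\medskip\noindent$\blacktriangleright$ }
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:undec}}
\newtheorem*{introC}{Corollary \ref{cor:sep}}
\newtheorem*{introD}{Proposition \ref{prop:lang}}

\begin{document}

\title[Rational subsets of nilpotent groups]{Rational subsets of nilpotent groups:\\ the threshold for decidability}
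\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the Rational Subset Membership problem in a finitely generated nilpotent group $G$ to the Hirsch length of $[G,G]$. There are two main results.
\begin{itemize}[leftmargin=6mm]
\item The problem is decidable if $h([G,G])\le 1$. This proves a conjecture of Bodart on the Heisenberg groups $H_{2m+1}(\Z)$.
\item This bound is optimal. For some fixed $n$, even the Knapsack problem is undecidable in $G\times\Z^n$ whenever $\gamma_3(G)$ is infinite or $h([G,G])\ge3$. This applies to the Engel group, for which $h([G,G])=2$.
\end{itemize}
As a consequence, some nilpotent groups have decidable Submonoid Membership and undecidable Knapsack problem.
\end{abstract}

\maketitle

Membership in a subgroup of a finitely generated nilpotent group can always be decided. Once inverses are no longer available, the answer depends on the group. We consider three such problems in a finitely generated group $G$, whose elements are given as words.

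\medskip\noindent\textbf{Rational Subset Membership ($\RatM(G)$)}
\begin{itemize}[leftmargin=20mm]
\item[Input:] A finite automaton with labels in $G$, and $g\in G$.
\item[Output:] Whether some accepted word evaluates to $g$.
\end{itemize}
\noindent\textbf{Submonoid Membership ($\SMM(G)$) and Knapsack ($\KS(G)$)}
\begin{itemize}[leftmargin=20mm]
\item[Input:] Elements $g_1,\ldots,g_k,g\in G$.
\item[Output:] Whether $g\in\{g_1,\ldots,g_k\}^*$, respectively whether $g\in\{g_1\}^*\cdots\{g_k\}^*$.
\end{itemize}
The last two are special cases of the first. For nilpotent groups, the known results are best sorted by the Hirsch length $h([G,G])$. The following problems are decidable.
\begin{itemize}[leftmargin=8mm]
\item $\KS$ and $\SMM$ in the Heisenberg groups $H_{2m+1}(\Z)$, by \cite{KLZ} and \cite{COSW} respectively.
\item $\RatM$ in $H_3(\Z)$, by Bodart \cite{Bod}.
\item Membership in products of finitely generated submonoids if $h([G,G])\le1$, by Shafrir \cite{Sha1}. Through a reduction from \cite{Bod}, this gives $\SMM(G)$ if $h([G,G])\le2$.
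\end{itemize}
The undecidability results concern much larger derived subgroups.
\begin{itemize}[leftmargin=8mm]
\item $\KS$ and $\SMM$ are undecidable in large direct powers of $H_3(\Z)$ \cite{KLZ,Rom}.
\item $\KS$ is undecidable in torsion-free groups of class $2$ with $h([G,G])>322$ \cite{MT}.
\end{itemize}

\medskip
Bodart conjectured that $\RatM(H_{2m+1}(\Z))$ is decidable for every $m$ \cite[Conjecture A]{Bod}, a problem also left open in \cite{Sha1}. The first part of this paper proves a more general statement.

\begin{introA}
Let $G$ be a finitely generated group with a finite-index nilpotent subgroup $G_0$ such that $h([G_0,G_0])\le1$. Then $\RatM(G)$ is decidable. More generally, one can decide whether an equation with rational constraints has a solution in $G$.
\end{introA}

We keep Bodart's strategy of reducing to bounded regular languages. His reduction uses the geometry of cones in the plane. Ours is a combinatorial argument on paths in the automaton, and works in every dimension. It answers \cite[Question D.1]{Bod}.

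\begin{introD}
Let $G$ be as in Theorem \ref{thm:main}. Given a regular language $\Lc\subseteq G^\star$, one can compute a bounded regular language $\Lc'\subseteq\Lc$ with $\ev(\Lc')=\ev(\Lc)$.
\end{introD}

In the second part we show that the bound $1$ cannot be raised.

\begin{introB}
There is an integer $n$ with the following property. Let $G$ be a finitely generated nilpotent group such that $\gamma_3(G)$ is infinite or $h([G,G])\ge3$. Then $G\times\Z^n$ contains a fixed product of finitely many cyclic submonoids with undecidable membership. In particular, $\KS(G\times\Z^n)$ and $\RatM(G\times\Z^n)$ are undecidable.
\end{introB}

The main example is the Engel group $E=\Z^3\rtimes\Z$, where $\Z$ acts by a unipotent Jordan block. It has $\gamma_3(E)\simeq\Z$ and $[E,E]\simeq\Z^2$. Write $N_{c,m}$ for the free nilpotent group of class $c$ and rank $m$.

\begin{introC}
The groups $E\times\Z^n$ and $N_{2,3}\times\Z^n$ have decidable $\SMM$ and undecidable $\KS$. The group $E\times\Z^n\times H_5(\Z)$, whose derived subgroup has Hirsch length $3$, has undecidable $\SMM$.
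\end{introC}

Thus the first part of \cite[Question B]{Bod} has a positive answer among nilpotent groups, and Shafrir's bound $2$ for $\SMM$ is optimal too.

The two theorems settle the decidability of $\RatM(G\times\Z^n)$, for large $n$, for all finitely generated nilpotent groups $G$ outside one family: those with $\gamma_3(G)$ finite and $h([G,G])=2$. We do not settle this family. We show that its Knapsack problem is equivalent to solving two quadratic equations with linear constraints over $\N$ (Proposition \ref{prop:two}).

\section{Background on paths and nilpotent groups}

\subsection{Rational subsets}
An \emph{automaton} over $G$ is a finite directed graph with edges labelled in $G$, a start vertex and a set of accept vertices. The labels of the paths from the start to an accept vertex form a \emph{regular language} $\Lc\subseteq G^\star$. Its image under the evaluation map $\ev\colon G^\star\to G$ is a \emph{rational subset}. A regular language is \emph{bounded} if it is a finite union of languages $t_0\{u_1\}^*t_1\cdots\{u_s\}^*t_s$, where the $t_i,u_i$ are words. Throughout, $\N$ contains $0$, and linear equations may have constant terms.

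\subsection{Paths and their area}
Let $\Gamma=(V,\Ec)$ be a finite directed graph, with loops and multiple edges allowed. Let $\omega\colon\Ec\times\Ec\to\Z$ be antisymmetric, and extend it bilinearly to $\Z^\Ec$. A word $w=e_1\cdots e_k$ over $\Ec$ has length $\ell(w)=k$, a \emph{Parikh vector} $[w]\in\N^\Ec$ counting the occurrences of each edge, and an \emph{area}
\[ A(w)=\sum_{i<j}\omega(e_i,e_j). \]
A \emph{rearrangement} of a path is a path with the same start, the same end and the same Parikh vector. We have $A(uv)=A(u)+A(v)+\omega([u],[v])$. Hence, if $[v']=[v]$, then
\begin{equation}\label{eq:local}
A(xv'y)-A(xvy)=A(v')-A(v),\qquad |A(v')-A(v)|\le \ell(v)^2\max|\omega| .
\end{equation}

A path is \emph{$K$-bounded} if it is a concatenation of at most $K$ blocks, each of which is a path of length at most $K$ or a power of a closed path of length at most $K$. The following facts are immediate.
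\begin{itemize}[leftmargin=8mm]
\item A $K$-bounded path followed by a $K'$-bounded path is $(K+K')$-bounded.
\item Prefixes and suffixes of a $K$-bounded path are $(K+1)$-bounded.
\item The $K$-bounded paths between two given vertices form a bounded regular language, which can be computed.
\end{itemize}

\subsection{Nilpotent groups}
We write $[g,g']=g^{-1}g'^{-1}gg'$, and $\gamma_i(G)$ for the lower central series. We use some standard facts on a finitely generated nilpotent group $G$ (see \cite{Seg}). It is virtually torsion-free, and each of its subgroups is a product of finitely many cyclic subgroups. The quotient $\gamma_i(G)/\gamma_{i+1}(G)$ is generated by $i$-fold commutators, and if it is finite then so is $\gamma_i(G)$. In particular, $h([G,G])\le1$ implies that $\gamma_3(G)$ is finite.

Consider the following condition on a finitely generated group $G$.
\begin{itemize}[leftmargin=14mm]
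\item[$(*_s)$] $G$ has a torsion-free normal subgroup $H$ of finite index, such that $[H,H]$ is central in $H$ and free abelian of rank at most $s$.
\end{itemize}
It holds if $G$ has a finite-index nilpotent subgroup $G_0$ with $\gamma_3(G_0)$ finite and $h([G_0,G_0])\le s$: take for $H$ the normal core of a torsion-free subgroup of finite index in $G_0$. So the groups of Theorem \ref{thm:main} satisfy $(*_1)$.

Let $\Quad_s$ be the problem of deciding whether a system of $s$ equations of degree at most $2$ and any number of linear equations, with integer coefficients, has a solution in $\N$.

\begin{thm}[Grunewald--Segal \cite{GS}]\label{thm:GS}
The problem $\Quad_1$ is decidable.
\end{thm}

The next lemma is essentially contained in \cite{KLZ,Sha1}.

\begin{lem}\label{lem:expo}
Suppose that $G$ satisfies $(*_s)$. The following problem reduces to finitely many instances of $\Quad_s$: given $g_i,u_i\in G$ and a system of linear equations, decide whether the system has a solution $\mathbf x\in\N^k$ with $g_0u_1^{x_1}g_1\cdots u_k^{x_k}g_k=1$.
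\end{lem}
\begin{proof}
Let $d=[G:H]$. Treat each choice of residues separately, writing $x_i=dy_i+r_i$ with $0\le r_i<d$. After moving the constants to the right, the equation becomes $b_1^{y_1}\cdots b_k^{y_k}=g$, where $b_i\in H$ is a conjugate of $u_i^d$. There is no solution unless $g\in H$.

Let $Z$ be the group of elements of $H$ with a positive power in $[H,H]$. It is central in $H$ and free abelian of rank at most $s$, and $H/Z$ is free abelian. Take Mal'cev coordinates adapted to $Z$. The coordinates of $b_1^{y_1}\cdots b_k^{y_k}$ in $H/Z$ are linear in $\mathbf y$. Those in $Z$ are polynomials of degree at most $2$ with coefficients in $\frac12\Z$.
\end{proof}

\section{Reduction to bounded regular languages}

In this section, a \emph{constant} is a positive integer computable from $(\Gamma,\omega)$. The main work is the following statement, which involves no group.

\begin{prop}\label{prop:exact}
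There is a constant $K$ such that every path in $\Gamma$ has a $K$-bounded rearrangement with the same area.
\end{prop}

When $\Gamma$ has one vertex, this is essentially Shafrir's theorem \cite{Sha1}. He moves the copies of a letter towards the positions where they contribute most or least to the area, and uses that consecutive positions contribute nearly the same amount. In a general graph, a cycle can only be inserted where the path meets it, and these places may be far apart. We get around this by setting aside a short closed path through all the vertices, which can travel along any path and carry cycles with it. This gives the area up to a bounded error (\S\S\ref{ss:ext}--\ref{ss:approx}). The error is removed in \S\ref{ss:exact}.

\subsection{Extremal rearrangements}\label{ss:ext}
In \S\ref{ss:ext} and \S\ref{ss:conn}, the graph $\Gamma$ has at least one edge and no isolated vertex. Let $\nu=|V|$. Let $\sigma$ be the number of simple cycles, counted as words, so that the base point matters. Put
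\[ m=\nu(\sigma+1),\qquad L=\nu(m+\sigma). \]
A path is \emph{full} if it uses every edge. A closed path is \emph{rich} if it is a concatenation of $2L+1$ full paths. Fix a rich closed path $w$ based at a vertex $p$. Its existence implies that $\Gamma$ is strongly connected.

\begin{lem}\label{lem:ext}
There are rearrangements $w^-,w^+$ of $w$ with $A(w^-)\le A(w)\le A(w^+)$, each of which is obtained by inserting a closed path $Y$ into a closed path
\[ u(\mathbf n)=t_0\,c_1^{n_1}\,t_1\cdots c_k^{n_k}\,t_k . \]
Here $Y$ visits every vertex, the $c_i$ are simple cycles, $k\le\sigma$, and $\ell(Y)+\ell(t_0\cdots t_k)\le L$.
\end{lem}
\begin{proof}
We construct $w^+$. For $w^-$, replace $\omega$ by $-\omega$.

List the vertices as $v_0=p,v_1,\ldots,v_{\nu-1}$, with indices modulo $\nu$. Let $\#$ be a new letter. Call a word $w_1\#w_2\#\cdots\#w_m$ \emph{admissible} if each $w_j$ is a path from $v_{j-1}$ to $v_j$ and $[w_1\cdots w_m]=[w]$. Its area is that of $w_1\cdots w_m$. We can turn $w$ into an admissible word by cutting its $j$-th full factor at a visit to $v_j$, for each $1\le j<m$.

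All admissible words have the same length. Among those of maximal area, let $W=w_1\#\cdots\#w_m$ be the lexicographically least, for some fixed order on the letters. Put $w^+=w_1\cdots w_m$. Then $A(w^+)\ge A(w)$.

\step \emph{If $c$ is a simple cycle and $W=x\,c\,y\,c\,x'$, then $y\in\{c\}^*$.}

This is an exchange argument in the spirit of Shirshov's height theorem. The factor $y$, which may contain $\#$, starts and ends at the base point of $c$. Exchanging it with either copy of $c$ does not change the vertex at which any $\#$ sits. So $xccyx'$ and $xyccx'$ are admissible. Their areas are $A(W)\pm2\omega([c],[y])$, where $[y]$ ignores $\#$. By maximality, both areas equal $A(W)$.

If $cy\ne yc$, then one of these two words is lexicographically smaller than $W$, which is impossible. So $cy=yc$. As $c$ is not a proper power, $y$ is a power of $c$.

\step Read each $w_j$ from the left until a vertex repeats. This closes a simple cycle $c$. Select the longest power of $c$ starting at that occurrence of $c$, and restart the procedure after this power.

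No cycle is selected twice in $W$. Otherwise, by the previous step, the first selected power of $c$ would be followed by another $c$. So at most $\sigma$ powers are selected. They leave at most $m+\sigma$ pieces. Each piece has no repeated vertex, so their total length is at most $L$.

Finally, consider the $\sigma+1$ paths $w_{i\nu+1}\cdots w_{i\nu+\nu}$, for $0\le i\le\sigma$. Each is closed and visits every vertex. One of them contains no selected power, and we take it as $Y$.
\end{proof}

\subsection{Joining the extremal rearrangements}\label{ss:conn}

\begin{lem}\label{lem:conn}
There is a constant $K$, independent of $w$, such that $w^-$ and $w^+$ are joined by a sequence of $K$-bounded rearrangements of $w$ in which consecutive areas differ by at most $K$.
\end{lem}
\begin{proof}
Put $L'=L(L+4)$. For a closed path $u$ based at $p$, let $\rho(u)=[w]-[u]$. Call $u$ a \emph{core} if it is $2L$-bounded and $\rho(u)$ is the Parikh vector of a closed path of length at most $L'$ visiting every vertex.

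The vector $\rho(u)$ has equal in-degree and out-degree at each vertex. By Euler's theorem, the second condition therefore holds provided that the entries of $\rho(u)$ sum to at most $L'$ and one of the following is true:
\begin{itemize}[leftmargin=8mm]
\item $\rho(u)\ge[Y]$ for some closed path $Y$ visiting every vertex;
\item $\rho(u)\ge\1$, the all-ones vector.
\end{itemize}

A \emph{completion} of a core $u$ is a path $xZy$, where $u=xy$ and $Z$ is a closed path with $[Z]=\rho(u)$. Every splitting $u=xy$ has a completion, because we can rotate $Z$ to start at any vertex. Completions are $(4L+2+L')$-bounded rearrangements of $w$.

\step Any two completions of a core are joined through completions by moves of the form $xZy\leftrightarrow xZ'y$ and $xZey\leftrightarrow xeZ'y$, with $e$ an edge. By \eqref{eq:local}, each move changes the area by at most $(L'+1)^2\max|\omega|$.

Call two cores \emph{adjacent} if they have the form $xy$ and $xcy$ with $c$ closed. A completion $xZcy$ of the second is then also a completion of the first.

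Let $u(\mathbf n)$ and $Y$ be the data of Lemma \ref{lem:ext} for $w^-$, and use primed letters for $w^+$. It now suffices to show that $u(\mathbf n)$ and $u'(\mathbf n')$ are cores joined by a sequence of adjacent cores. Since $2\sigma+1\le L$, the paths $u(\mathbf b)$ and $u'(\mathbf b')$ are $L$-bounded for all exponents $\mathbf b,\mathbf b'$.

\step We first enlarge $\rho$. Let $a_i=\max(n_i-L-1,0)$. For $\mathbf a\le\mathbf b\le\mathbf n$ we have
\[ \rho(u(\mathbf b))=[Y]+\sum_i(n_i-b_i)[c_i], \]
whose entries sum to at most $L+\sigma\nu(L+1)\le L(L+2)$. So all these $u(\mathbf b)$ are cores, and $u(\mathbf n)$ is joined to $u(\mathbf a)$.

Put $\mathbf z=\rho(u(\mathbf a))$. We claim that $\mathbf z\ge(L+1)\1$. If an edge $e$ lies on some $c_i$ with $a_i>0$, then $z_e\ge n_i-a_i=L+1$. Otherwise $e$ occurs at most $L$ times in $u(\mathbf a)$, and at least $2L+1$ times in $w$. This proves the claim.

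Define $\mathbf a'$ and $\mathbf z'$ in the same way. Since $u(\0)$ and $u'(\0)$ have length at most $L$, we get
\begin{equation}\label{eq:spare}
\mathbf z-[u'(\0)]\ge\1,\qquad \mathbf z'-[u(\0)]\ge\1 .
\end{equation}

\step We now interpolate. For $\tau\in[0,1]$, let $B_\tau$ be the set of non-negative integer vectors $(\mathbf b,\mathbf b')$ such that all coordinates of $((1-\tau)\mathbf a,\tau\mathbf a')-(\mathbf b,\mathbf b')$ lie in $[0,1]$. We have
\[ [w]=\mathbf z+[u(\0)]+\sum_i a_i[c_i]=\mathbf z'+[u'(\0)]+\sum_i a'_i[c'_i]. \]
Averaging these two expressions with weights $1-\tau$ and $\tau$ gives
\begin{align*}
\rho\big(u(\mathbf b)u'(\mathbf b')\big)={}&(1-\tau)\big(\mathbf z-[u'(\0)]\big)+\tau\big(\mathbf z'-[u(\0)]\big)\\
&+\sum_i\big((1-\tau)a_i-b_i\big)[c_i]+\sum_i(\tau a'_i-b'_i)[c'_i].
\end{align*}
For $(\mathbf b,\mathbf b')\in B_\tau$, this vector is at least $\1$ by \eqref{eq:spare}. Its entries sum to at most $L(L+2)+2\sigma\nu\le L'$. So $u(\mathbf b)u'(\mathbf b')$ is a core.

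Each $B_\tau$ is a box of lattice points, hence is connected by unit steps. It contains the coordinatewise integer part of $((1-\tau')\mathbf a,\tau'\mathbf a')$ for all $\tau'\in[0,1]$ close enough to $\tau$. As $[0,1]$ is connected, $(\mathbf a,\0)$ is joined to $(\0,\mathbf a')$ by unit steps within $\bigcup_\tau B_\tau$. Unit steps correspond to adjacent cores, so $u(\mathbf a)u'(\0)$ is joined to $u(\0)u'(\mathbf a')$. These two cores are adjacent to $u(\mathbf a)$ and $u'(\mathbf a')$ respectively.
\end{proof}

\subsection{Approximating the area}\label{ss:approx}
The graph $\Gamma$ is arbitrary again. Call a path $w$ \emph{$K$-approximable} if it has a $K$-bounded rearrangement $w'$ with
\[ 0\le A(w')-A(w)\le K. \]
By \eqref{eq:local}, a $K$-approximable path followed by a $K'$-approximable path is $(K+K')$-approximable.

\begin{lem}\label{lem:approx}
There is a constant $K$ such that every path is $K$-approximable.
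\end{lem}
\begin{proof}
We use induction on $|\Ec|$, the case $\Ec=\emptyset$ being trivial. We may delete isolated vertices. The induction hypothesis for the graphs $\Gamma-e$ gives a constant $K_0$ that works for all paths which are not full.

If $w$ is closed and rich, take the first term of area at least $A(w)$ in the sequence of Lemma \ref{lem:conn}. Either this term is $w^-$, and its area equals $A(w)$, or the previous term has area less than $A(w)$. In both cases the error is at most the constant of that lemma.

If $w$ is closed and not rich, repeatedly cut off the shortest full prefix. We get at most $2L$ such factors, and a remainder which is not full. Each factor is a non-full path followed by one edge. So $w$ is $(2L+1)(K_0+1)$-approximable.

If $w$ is not closed, write $w=w_0ew_1$, where $w_0$ is its longest closed prefix and $e$ is an edge. The path $w_1$ never visits the origin of $e$, so it is not full. The previous cases apply to $w_0$.
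\end{proof}

\subsection{Proof of Proposition \ref{prop:exact}}\label{ss:exact}
Let $K_0$ be the constant of Lemma \ref{lem:approx}, and put $d=K_0!$.

\step We first approximate from below, with an error divisible by $d$. Let $\tilde\Gamma$ have vertex set $V\times(\Z/d)^\Ec\times\Z/d$. For each edge $e\colon q\to q'$ of $\Gamma$ and each pair $(\mathbf v,\alpha)$, it has an edge
\[ (q,\mathbf v,\alpha)\longrightarrow\big(q',\ \mathbf v+[e],\ \alpha+\omega(\mathbf v,[e])\big). \]
A path $w$ from $q$ to $q'$ lifts to a path from $(q,\0,0)$ to $(q',[w],A(w))$. Apply Lemma \ref{lem:approx} to $\tilde\Gamma$ with the pull-back of $-\omega$, and project to $\Gamma$. We obtain a constant $K_1$ such that every path $w$ has a $K_1$-bounded rearrangement $w''$ with
\begin{equation}\label{eq:below}
0\le A(w)-A(w'')\le K_1,\qquad A(w)\equiv A(w'')\pmod d .
\end{equation}

\step Call a path \emph{good} if it has a $K_0$-bounded rearrangement of the same area. Given $w$, cut off its shortest prefix which is not good. Repeat on the remainder, until it is good or $K_0K_1$ prefixes have been removed. This gives
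\[ w=w_1\cdots w_j\,w_*,\qquad j\le K_0K_1 . \]
Each $w_i$ is a good path followed by one edge, and is not good itself. So it has two useful rearrangements:
\begin{itemize}[leftmargin=8mm]
\item a $(K_0+1)$-bounded one, of area $A(w_i)$;
\item a $K_0$-bounded one, of area $A(w_i)+\beta_i$ with $1\le\beta_i\le K_0$, by Lemma \ref{lem:approx}.
\end{itemize}
If $w_*$ is good, use the first rearrangement for each $w_i$, and a $K_0$-bounded rearrangement of equal area for $w_*$.

Otherwise $j=K_0K_1$, so some value $\beta$ occurs at least $K_1$ times among the $\beta_i$. Replace $w_*$ by the path $w_*''$ of \eqref{eq:below}. This lowers the area by some $\delta$ with $0\le\delta\le K_1$, and $\delta$ is a multiple of $d$, hence of $\beta$. Use the second rearrangement for exactly $\delta/\beta$ of the factors with $\beta_i=\beta$, and the first for all other $w_i$. By \eqref{eq:local}, the total area is unchanged.

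In both cases the resulting path is $K$-bounded for $K=K_0K_1(K_0+1)+K_0+K_1$. \qed

\subsection{Equations under rational constraints}

\begin{prop}\label{prop:lang}
Suppose that $G$ satisfies $(*_1)$. Given a regular language $\Lc\subseteq G^\star$, one can compute a bounded regular language $\Lc'\subseteq\Lc$ with $\ev(\Lc')=\ev(\Lc)$.
\end{prop}
\begin{proof}
Let $H$ be given by $(*_1)$, with $[H,H]=\langle z\rangle$, and fix a transversal $T\ni1$ of $H$ in $G$. Let $M$ be an automaton for $\Lc$, with start vertex $q_0$.

Define a graph $\Gamma$ whose vertices are the pairs $(q,t)$, with $q$ a vertex of $M$ and $t\in T$. For each edge $q\to q'$ of $M$ with label $g$, and each $t\in T$, there is an edge $e\colon(q,t)\to(q',t')$, where $Htg=Ht'$. Put $\varphi(e)=tgt'^{-1}\in H$, and extend $\varphi$ multiplicatively to all words over $\Ec$. Every path of $M$ starting at $q_0$ lifts to a path $w$ from $(q_0,1)$ to some $(q,t)$, and its label evaluates to $\varphi(w)\,t$.

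Define $\omega$ by $[\varphi(e),\varphi(f)]=z^{\omega(e,f)}$, with $\omega=0$ if $z=1$. Replacing a factor $fe$ of a word $w$ by $ef$ multiplies $\varphi(w)$ by $z^{\omega(e,f)}$, and adds $2\omega(e,f)$ to $A(w)$. Therefore
\[ [w']=[w]\quad\Longrightarrow\quad\varphi(w')=\varphi(w)\,z^{(A(w')-A(w))/2}. \]
In particular, a rearrangement of equal area represents the same element of $G$. Let $K$ be given by Proposition \ref{prop:exact}. We take for $\Lc'$ the set of labels of the $K$-bounded paths from $(q_0,1)$ to the vertices $(q,t)$ with $q$ accepting.
\end{proof}

An \emph{equation with rational constraints} consists of a word $W$ in unknowns $X_1^{\pm1},\ldots,X_r^{\pm1}$ and elements of $G$, together with rational subsets $R_1,\ldots,R_r$. A solution is a tuple in $R_1\times\cdots\times R_r$ at which $W$ evaluates to $1$.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group with a finite-index nilpotent subgroup $G_0$ such that $h([G_0,G_0])\le1$. Then $\RatM(G)$ is decidable. More generally, one can decide whether an equation with rational constraints has a solution in $G$.
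\end{thm}
\begin{proof}
We conclude as in \cite{Bod}. By Proposition \ref{prop:lang}, each $R_i$ is a computable finite union of sets $t_0\{u_1\}^*t_1\cdots\{u_s\}^*t_s$. Try each choice of one such set per unknown, and substitute $t_0u_1^{x_1}t_1\cdots u_s^{x_s}t_s$ for that unknown in $W$. Give each occurrence its own exponents, and identify the exponents of different occurrences of the same unknown by linear equations. The resulting problem is decidable by Lemma \ref{lem:expo} and Theorem \ref{thm:GS}. Membership of $g$ in $R_1$ is the case $W=X_1g^{-1}$.
\end{proof}

\section{Undecidability with a small derived subgroup}

The reductions in \cite{KLZ,MT} use an independent commutator for each quadratic equation of a Diophantine system. To make $[G,G]$ small, we need undecidable systems with very few non-linear equations.

\subsection{Systems with few non-linear equations}
Fix a recursively enumerable set $\Sc\subseteq\N$ which is not recursive. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is an integer polynomial with a parameter $a$ that has a zero over $\N$ exactly when $a\in\Sc$. Following Skolem, name each intermediate sum and product by a new unknown, and express products through $2xy=(x+y)^2-x^2-y^2$. This gives $r\ge1$ and a finite system $\Lambda(\mathbf y,\mathbf z,a)$ of linear equations such that
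\begin{equation}\label{eq:dprm}
a\in\Sc\iff\Lambda(\mathbf y,\mathbf z,a)\text{ has a solution }\mathbf y,\mathbf z\in\N^r\text{ with }z_i=y_i^2\text{ for all }i.
\end{equation}

\begin{prop}\label{prop:few}
For each of the two types below, there is a system with integer coefficients and a parameter $a$ which is solvable over $\N$ if and only if $a\in\Sc$. It consists of equations that are linear in the unknowns and $a$, together with
\begin{enumerate}[leftmargin=9mm,label={\normalfont(\alph*)}]
\item one quadratic and one cubic equation not involving $a$; or
\item three quadratic equations not involving $a$.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of \normalfont(a)]
Add to $\Lambda$ unknowns $\alpha$ and $v_{ij}$ for $1\le i,j\le r$, the linear equations $z_i=v_{ii}$, and
\[ \sum_i y_i^2-\alpha=0,\qquad \sum_{i,j}v_{ij}^2-2\sum_{i,j}v_{ij}y_iy_j+\alpha^2=0 . \]
Given the first equation, the second reads $\sum_{i,j}(v_{ij}-y_iy_j)^2=0$. Now apply \eqref{eq:dprm}.
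\end{proof}

\begin{proof}[Proof of \normalfont(b)]
The three equations will make one vector of unknowns a multiple $\lambda$ of another. We then read one of these equations in base $\lambda$. Linear inequalities are allowed, as they can be written with slack unknowns.

\step Take vectors of unknowns $\mathbf x,\mathbf X$ of the same length, with first coordinates $1$ and $\lambda$, and unknowns $p,q,P,Q$. The quadratic equations are
\begin{equation}\label{eq:three}
\|\mathbf x\|^2=pq,\qquad 2\langle\mathbf x,\mathbf X\rangle=pQ+Pq,\qquad\|\mathbf X\|^2=PQ .
\end{equation}
They imply that $p\neq0$ and
\[ \|p\mathbf X-P\mathbf x\|^2=p^2PQ-pP(pQ+Pq)+P^2pq=0 . \]
Comparing first coordinates gives $P=\lambda p$, so $\mathbf X=\lambda\mathbf x$. Conversely, if $\mathbf X=\lambda\mathbf x$ and $\|\mathbf x\|^2=pq$, then \eqref{eq:three} holds with $P=\lambda p$ and $Q=\lambda q$. So we may replace \eqref{eq:three} by the two conditions $\mathbf X=\lambda\mathbf x$ and $\|\mathbf x\|^2=pq$.

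\step Linear equations $x_{j+1}=X_j$ now force a block of $k$ coordinates of $\mathbf x$ to have the form $(u,\lambda u,\ldots,\lambda^{k-1}u)$. Call this a \emph{chain} of length $k$ starting at $u$. Its squared norm is $u^2S_k$, where
\[ S_k=\sum_{0\le j<k}\lambda^{2j}. \]
Put $d=4r$. We let $\mathbf x$ consist of
\begin{itemize}[leftmargin=8mm]
\item a chain of length $2d$ starting at $1$;
\item for each $1\le i\le r$, a chain of length $d+2i$ starting at $y_i$, and a chain of length $d$ starting at $z_i$;
\item four more coordinates $s_1,\ldots,s_4$.
\end{itemize}
In addition to $\Lambda$, we impose
\[ p=\lambda^{2d},\qquad q=1+S_d+\sum_i z_iS_{2i},\qquad \lambda\ge r+2,\qquad y_i,z_i\le\lambda,\qquad s_k\le\lambda^d . \]
These conditions are linear. Indeed, $\lambda^{2d}$ is a coordinate of $\mathbf X$, while $\lambda^d$, $S_d$ and $z_iS_{2i}$ are sums of coordinates of $\mathbf x$.

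Since $S_{d+k}=S_d+pS_k$, the remaining condition $\|\mathbf x\|^2=pq$ becomes
\begin{equation}\label{eq:digits}
p\,(1+\Delta)=J+s_1^2+s_2^2+s_3^2+s_4^2,
\end{equation}
where
\[ \Delta=\sum_i(z_i-y_i^2)S_{2i},\qquad J=S_d\Big(1+\sum_iy_i^2+\sum_iz_i^2\Big),\qquad S_d=\frac{p-1}{\lambda^2-1}. \]

\step Suppose that $a\in\Sc$, and take $\mathbf y,\mathbf z$ as in \eqref{eq:dprm}. Then $\Delta=0$. For $\lambda$ large enough, the inequalities on $\lambda$ hold and $J\le p$. By Lagrange's theorem, $p-J$ is a sum of four squares $s_k^2$, and necessarily $s_k\le\lambda^d$. So the system has a solution.

\step Conversely, take any solution. We have $0\le J\le p(1+2r\lambda^2)/(\lambda^2-1)\le(4r+1)p$ and $\sum_k s_k^2\le4p$. So \eqref{eq:digits} gives $|\Delta|\le4r+4<\lambda^2$.

Suppose that $z_i\ne y_i^2$ for some $i$, and take $i$ maximal. Since $|z_j-y_j^2|\le\lambda^2$ for all $j$, and $\lambda^2\ge r$, we get
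\[ |\Delta|\ge S_{2i}-r\lambda^2S_{2i-2}=1+\lambda^2+(\lambda^4-r\lambda^2)S_{2i-2}>\lambda^2 . \]
This is a contradiction. Hence $z_i=y_i^2$ for all $i$, and $a\in\Sc$ by \eqref{eq:dprm}.
\end{proof}

\subsection{From equations to the Knapsack problem}

\begin{thm}\label{thm:undec}
There is an integer $n$ with the following property. Let $G$ be a finitely generated nilpotent group such that $\gamma_3(G)$ is infinite or $h([G,G])\ge3$. Then $G\times\Z^n$ contains a fixed product of finitely many cyclic submonoids with undecidable membership.
\end{thm}
\begin{proof}
Write $\mathbf x$ for the list of all unknowns in a system from Proposition \ref{prop:few}. We first find a normal subgroup $N\trianglelefteq G$, elements $b_i\in G$ and integer affine forms $f_i$ such that the non-linear equations of the system are equivalent to
\begin{equation}\label{eq:power}
b_1^{f_1(\mathbf x)}\cdots b_k^{f_k(\mathbf x)}\in N .
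\end{equation}
The number $k$ will depend only on the system.

\step Suppose that $\gamma_3(G)$ is infinite. Take $N=\gamma_4(G)$ and the system of type (a), with quadratic equation $F_2=0$ and cubic equation $F_3=0$. Choose $g_1,g_2,g_3\in G$ such that, with $\xi=[g_1,g_2]$, the element $\zeta=[\xi,g_3]$ has infinite order modulo $N$. In $G/N$, for all integers $\alpha,\beta,\delta$ and $j=1,2,3$, we have
\begin{align*}
\big[[g_1^\alpha,g_2^\beta],g_j^\delta\big]&=[\xi,g_j]^{\alpha\beta\delta},\\
[g_1^{2\alpha},g_2^\beta]&=\xi^{2\alpha\beta}\,[\xi,g_1]^{\alpha\beta(2\alpha-1)}\,[\xi,g_2]^{\alpha\beta(\beta-1)} .
\end{align*}
The first identity writes $\zeta^{\alpha\beta\delta}$ as a product of powers of the $g_j$ with exponents affine in $\alpha,\beta,\delta$. It also lets us cancel the last two factors of the second identity, so $\xi^{2\alpha\beta}$ is such a product too.

Each term of $F_2$ is a product of two integer affine forms, and each term of $F_3$ is a product of three. So $\xi^{2F_2(\mathbf x)}\zeta^{F_3(\mathbf x)}$ can be written modulo $N$ as the left side of \eqref{eq:power}. If this element is trivial in $G/N$, then so is its commutator $\zeta^{2F_2(\mathbf x)}$ with $g_3$. Hence $F_2(\mathbf x)=0$, and then $F_3(\mathbf x)=0$. The converse is clear.

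\step Suppose that $\gamma_3(G)$ is finite and $h([G,G])\ge3$. Take $N=\gamma_3(G)$ and the system of type (b), with quadratic equations $F=F'=F''=0$. Choose three commutators $\xi,\xi',\xi''$ that are linearly independent in $\gamma_2(G)/N$. Since $[g^\alpha,g'^\beta]=[g,g']^{\alpha\beta}$ in $G/N$, the element $\xi^{F(\mathbf x)}\xi'^{F'(\mathbf x)}\xi''^{F''(\mathbf x)}$ can be written modulo $N$ as the left side of \eqref{eq:power}. It is trivial in $G/N$ exactly when the three equations hold.

\step We now use central coordinates to enforce the linear conditions, as in \cite{KLZ,MT}. Let $f_{k+1}(\mathbf x,a)=\cdots=f_n(\mathbf x,a)=0$ be the linear equations of the system. After adding trivial equations, we may use the same $n$ in both cases. Write
\[ (f_1,\ldots,f_n)(\mathbf x,a)=\sum_jx_j\mathbf v_j+\mathbf c(a),\qquad\mathbf v_j,\mathbf c(a)\in\Z^n . \]
Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\Z^n$, and put
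\[ R=\big\langle(b_1,\mathbf e_1)\big\rangle\cdots\big\langle(b_k,\mathbf e_k)\big\rangle\cdot(N\times\{\0\})\cdot\prod_j\{(1,-\mathbf v_j)\}^*\ \subseteq\ G\times\Z^n . \]
The group $N$ is a product of finitely many cyclic subgroups, and $\langle g\rangle=\{g\}^*\{g^{-1}\}^*$. So $R$ is a product of finitely many cyclic submonoids.

We have $(1,\mathbf c(a))\in R$ if and only if there are $m_i\in\Z$ and $x_j\in\N$ with
\[ b_1^{m_1}\cdots b_k^{m_k}\in N,\qquad(m_1,\ldots,m_k,0,\ldots,0)=\sum_jx_j\mathbf v_j+\mathbf c(a). \]
The second condition says that $m_i=f_i(\mathbf x)$ and that $\mathbf x$ satisfies the linear equations. The first is then \eqref{eq:power}. Thus $(1,\mathbf c(a))\in R$ if and only if $a\in\Sc$.
\end{proof}

\begin{cor}\label{cor:sep}
Let $n$ be as in Theorem \ref{thm:undec}. The groups $E\times\Z^n$ and $N_{2,3}\times\Z^n$ have decidable $\SMM$ and undecidable $\KS$. The group $E\times\Z^n\times H_5(\Z)$ has undecidable $\SMM$.
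\end{cor}
\begin{proof}
Theorem \ref{thm:undec} applies to $E$ and to $N_{2,3}$. By \cite{Sha1,Bod}, $\SMM(G)$ is decidable for nilpotent $G$ with $h([G,G])\le2$, and for $G=N_{2,3}\times\Z^n$. This proves the first statement.

For the second, we use a theorem of Shafrir \cite{Sha2}. If $R\subseteq G$ is a product of finitely many finitely generated submonoids, then there are a finitely generated submonoid $M\le G\times H_5(\Z)$ and $b\in H_5(\Z)$ such that $g\in R\iff(g,b)\in M$. Apply this to the set $R\subseteq E\times\Z^n$ constructed above.
\end{proof}

\section{Further questions and remarks}

Theorems \ref{thm:main} and \ref{thm:undec} are complementary for the usual families. For $c,m\ge2$, the problem $\RatM(N_{c,m}\times\Z^n)$ is decidable for all $n$ exactly when $c=m=2$. The problem $\RatM(UT_d(\Z)\times\Z^n)$ is decidable for all $n$ exactly when $d\le3$. The groups left over, such as $H_3(\Z)\times H_3(\Z)$, all lead to the same problem in number theory.

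\begin{prop}\label{prop:two}
Let $G$ be a finitely generated nilpotent group with $\gamma_3(G)$ finite and $h([G,G])=2$. The problem $\KS(G\times\Z^n)$, with $n$ part of the input, is Turing equivalent to $\Quad_2$.
\end{prop}
\begin{proof}
An instance of $\KS(G\times\Z^n)$ is an equation in $G$ together with $n$ linear equations on its exponents. Since $G$ satisfies $(*_2)$, Lemma \ref{lem:expo} reduces it to $\Quad_2$. Conversely, choose two commutators that are linearly independent in $\gamma_2(G)/\gamma_3(G)$. The last two steps in the proof of Theorem \ref{thm:undec} then turn any instance of $\Quad_2$ into an instance of $\KS(G\times\Z^n)$, for a suitable $n$.
\end{proof}

\step \textbf{Question A.} Is $\Quad_2$ decidable?

The problem $\Quad_1$ is decidable by Theorem \ref{thm:GS}, and $\Quad_3$ is undecidable by Proposition \ref{prop:few}. If $\Quad_2$ is undecidable, then $h([G,G])\le1$ characterizes the finitely generated nilpotent groups for which $\RatM(G\times\Z^n)$ is decidable uniformly in $n$. On the other hand, an algorithm for $\Quad_2$ would decide whether an intersection of two quadrics in $\mathbb P^3$ has a rational point.

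\step \textbf{Question B.} Does Proposition \ref{prop:exact} hold when $\omega$ takes values in $\Z^2$?

If so, Proposition \ref{prop:two} would hold for $\RatM$ as well. Our proof uses the order on $\Z$, both to define $w^\pm$ and to cancel the errors.

\step \textbf{Question C.} Is $\RatM(E)$ decidable?

The factor $\Z^n$ in Theorem \ref{thm:undec} carries the linear equations, and we do not know how small $n$ can be.

\end{document}
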